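# The population front of a non-local Schrödinger operator with an arbitrary jump kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondratiev, Molchanov and Vainberg located the front of the equation $u_t=a*u-u+vu$ up to $O(1)$. They assumed a smooth, superexponentially decaying kernel and a single positive eigenvalue. We prove that the ground state alone determines the front, whatever the tail of the kernel and the number of eigenvalues. For kernels with an exponential moment we find the limit of the centred front, and a necessary and sufficient condition for it to be finite. The convergence holds in measure over directions in general. It is uniform for radial kernels and for the kernels treated previously. We also find the corrections that replace the classical one for a family of kernels where the condition fails.

## 1. Introduction

Let $a$ be a bounded probability density on $\mathbb R^d$ with $\int a(y)a(-y)\,dy>0$. This condition is automatic for even $a$. Let $v\in C_c(\mathbb R^d)$ be real, and let $\mathcal C_+$ be the set of nonzero nonnegative functions in $C_c(\mathbb R^d)$. Put
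$$Af=a*f,\qquad H=A-1+v,\qquad u(t)=e^{tH}u_0,\qquad u_0\in\mathcal C_+ .$$
Let $\lambda$ be the largest real part of the $L^2$ spectrum of $H$. We assume
$$\lambda>\lambda_e:=\max\{0,\ \max v-1\}.\tag{1}$$
For even $a$ and $v\le1$, this says exactly that $H$ has a positive eigenvalue.

The *front* is the set $\{x:u(t,x)=1\}$. For $\theta$ in the unit sphere $S$, let $R_-(t,\theta)$ and $R_+(t,\theta)$ be the smallest and largest $r\ge0$ with $u(t,r\theta)=1$. They exist for large $t$, because $u(t,\cdot)\in C_0$ and, by Theorem 1, $u(t,0)\to\infty$. Throughout, $p=(d-1)/2$.

### Previous results

Kondratiev, Molchanov and Vainberg [KMV, Theorem 6.3] proved
$$\varphi(\theta)R_\pm(t,\theta)=\lambda t-p\ln t+O(1),\tag{2}$$
where $\varphi$ is the exponential decay rate of the Green function. Their setting is:

- $a$ is even and $0\le v\le 1$;
- $a(y)+|\nabla a(y)|\le Ce^{-|y|^\alpha}$ with $\alpha>1$, and small complex shifts of $\hat a$ are bounded in $L^1$;
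- $H$ has exactly one positive eigenvalue.

When there are several positive eigenvalues, they leave open which one generates the fastest front. I know of no stronger front theorem for this equation.

For other tails, Green function and ground state bounds are given in [KMPZ], and for Lévy operators in [KSS]. For exponential tails, the two-sided bounds of [KSS] are sharp above an energy threshold. At and below it they hold up to factors $e^{\pm\varepsilon|x|}$. Fronts of lattice branching walks with finitely many catalysts are studied in [CH, Bu].

The Ornstein–Zernike decay $|x|^{-p}e^{-\varphi(x)}$ of random walk Green functions is known under moment assumptions on the exponentially tilted steps [NS, Do, St]. The recent lattice theorem of Liu and Slade [LS] requires, among other things, tilted moments of order greater than two. This decay can fail through *saturation* [AIOV, AOV]. See [AK] for the Ising model at the saturation point.

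### New results

The first theorem has no tail hypothesis and answers the question of [KMV].

**Theorem 1.** *The limit $\Phi=\lim_{t\to\infty}e^{-\lambda t}u(t)$ exists, is continuous and strictly positive, and satisfies $H\Phi=\lambda\Phi$. There are $C,\eta>0$ such that*
$$|u(t,x)-e^{\lambda t}\Phi(x)|\le Ct^{-\eta}\bigl(1+e^{\lambda t}\Phi(x)\bigr)\qquad(t\ge1,\ x\in\mathbb R^d).$$
*In particular, $e^{\lambda t}\Phi=1+O(t^{-\eta})$ on the whole front.*

Write $\tilde f(\nu)=\int e^{\nu\cdot y}f(y)\,dy$ and $M=\tilde a$. Suppose that $M$ is finite near $0$, and put
$$K=\{\nu:M(\nu)\le1+\lambda\},\qquad \varphi(x)=\max_{\nu\in K}\nu\cdot x .$$
The set $K$ is convex, is closed by Fatou's lemma, and has $0$ in its interior. It is bounded because $a*a$ is positive near $0$. It may have corners and flat faces.

By Alexandrov's theorem [Vi, Theorem 14.25], a convex function has a second-order expansion almost everywhere, and its subdifferential has the corresponding first-order expansion. By homogeneity, this holds for $\varphi$ at almost every $\theta\in S$. Call such $\theta$ *regular*, and put $\nu=\nu(\theta)=\nabla\varphi(\theta)\in\partial K$ and $Q=Q(\theta)=D^2\varphi(\theta)$.

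Every $\nu'\in\partial\varphi(\theta+h)$ lies in $K$ and satisfies $\nu'\cdot(\theta+h)=\varphi(\theta+h)$. Hence, uniformly in such $\nu'$,
$$\nu'=\nu+Qh+o(|h|),\qquad \varphi(\theta)-\nu'\cdot\theta=\tfrac12Qh\cdot h+o(|h|^2).\tag{3}$$
Since $Q\theta=0$, we regard $Q$ as an operator on $\theta^\perp$, with $\det Q=1$ if $d=1$. Define
$$m(\theta)=\begin{cases}\varphi(\theta)^{-1}\int(\nu\cdot y)e^{\nu\cdot y}a(y)\,dy,&M(\nu)=1+\lambda,\\ \infty,&M(\nu)<1+\lambda,\end{cases}\qquad \Lambda(\theta)=\frac{\sqrt{\det Q(\theta)}}{(2\pi)^p\,m(\theta)},$$
$$b(\theta)=\ln\Bigl[\bigl(\varphi(\theta)/\lambda\bigr)^p\,\Lambda(\theta)\,\widetilde{v\Phi}(\nu(\theta))\Bigr]\in[-\infty,\infty).$$
We will see that $m\in(0,\infty]$ and that $\widetilde{v\Phi}>0$ on $K$.

Call $\theta$ a *Cramér direction* if the maximum defining $\varphi(\theta)$ is attained in the interior of $\{M<\infty\}$. If $M$ is finite everywhere, as in [KMV], every direction is a Cramér direction.

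**Theorem 2.** *Suppose that $M$ is finite near $0$.*

**(a)** *As $t\to\infty$,*
$$\varphi(\theta)R_\pm(t,\theta)-\lambda t+p\ln t\longrightarrow b(\theta)\tag{4}$$
*in measure on $S$, in the topology of $[-\infty,\infty)$. The limit is finite if and only if*
$$M(\nu)=1+\lambda,\qquad \int|\nu\cdot y|\,e^{\nu\cdot y}a(y)\,dy<\infty,\qquad \det Q>0.\tag{5}$$

**(b)** *On compact sets of Cramér directions, (5) holds and (4) is uniform.*

**(c)** *If $a$ is radial or $d=1$, then (4) is uniform on $S$. Thus, for radial $a$, the law (2) holds if and only if some $\kappa>0$ satisfies $\int e^{\kappa y_1}a=1+\lambda$ and $\int|y_1|e^{\kappa y_1}a<\infty$.*

**(d)** *For each $\delta>0$ and all large $t$, we have $u\ge e^{\delta t/2}$ on $\{\varphi\le(\lambda-\delta)t\}$ and $u\le Ce^{-\delta t}$ on $\{\varphi\ge(\lambda+\delta)t\}$.*

Parts (b) and (d) contain [KMV, Theorem 6.3], with $O(1)$ replaced by an explicit constant plus $o(1)$. In (a), exceptional directions do occur (Section 8).

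The main step is an Ornstein–Zernike theorem with no hypothesis on the tilted steps. For any $\lambda>0$ let
$$G=(1+\lambda-A)^{-1}=\sum_{n\ge0}(1+\lambda)^{-n-1}A^n,$$
$$F_f(\rho,\theta)=|x|^pe^{\varphi(x)}Gf(x)\quad\text{at }x=\rho\theta/\varphi(\theta).$$

**Theorem 3.** *Let $M$ be finite near $0$, $\lambda>0$ and $f\in C_c$. Put $\ell(\theta)=\Lambda(\theta)\tilde f(\nu(\theta))$. As $\rho\to\infty$:*

**(a)** *For every $L$, $\sup_{|s|\le L}|F_f(\rho+s,\theta)-\ell(\theta)|\to0$ in measure on $S$.*

**(b)** *If $f\ge0$, then $\liminf F_f(\rho,\theta)\ge\ell(\theta)$ at every regular $\theta$.*

**(c)** *$F_f\to\ell$ uniformly on compact sets of Cramér directions, and uniformly on $S$ if $a$ is radial or $d=1$.*

**(d)** *There are increasing sets $S_N$, whose union has full measure in $S$, such that*
$$\sup_{\rho\ge1}\int_{S_N}\sup_{0\le s\le1}|F_f(\rho+s,\theta)|\,d\theta<\infty .$$

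The Cramér and one-dimensional cases of Theorem 3 are classical in substance. The general case and the radial criterion are, to my knowledge, new. The proof matches a pointwise lower bound with an exact upper bound averaged over directions.

Finally, we find what replaces (2) for two standard families.

**Theorem 4.** *The following asymptotics are uniform in $\theta$.*

**(a)** *If $a(y)\sim a_0(y/|y|)|y|^{-d-\gamma}$ at infinity, with $\gamma>0$ and $a_0$ continuous and positive, then*
$$R_\pm(t,\theta)\sim\bigl(\lambda^{-1}\|\Phi\|_1\,a_0(\theta)\,e^{\lambda t}\bigr)^{1/(d+\gamma)}.$$

**(b)** *Let $a$ be radial with $a(y)\sim a_0|y|^{-\beta}e^{-\kappa|y|}$, where $a_0,\kappa>0$. Put $\lambda_c=M(\kappa e_1)-1$, which is finite exactly when $\beta>\frac{d+1}2$. If $\lambda<\lambda_c$, every direction is a Cramér direction. If $\lambda\ge\lambda_c$, then*
$$\kappa R_\pm(t,\theta)=\lambda t-\Delta(t)+\ln\widetilde{v\Phi}(\kappa\theta)+C(a,\lambda)+o(1),$$
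*where $\Delta$ is given by the following table.*

| Regime | $\Delta(t)$ |
|---|---|
| $\lambda=\lambda_c,\ \beta>\frac{d+3}2$ | $\frac{d-1}2\ln t$ |
| $\lambda=\lambda_c,\ \beta=\frac{d+3}2$ | $\frac{d-1}2\ln t+\ln\ln t$ |
| $\lambda=\lambda_c,\ \beta<\frac{d+3}2$ | $(d+1-\beta)\ln t$ |
| $\lambda>\lambda_c$ | $\beta\ln t$ |

## 2. Proof of Theorem 1

The function $a*a$ is continuous and positive at $0$. So for every ball $B$ and every $f\in\mathcal C_+$ there are $n$ and $c>0$ with
$$a^{*n}\ge c1_B,\qquad A^nf\ge c1_B.\tag{6}$$

**Lemma 5.** *There are $\lambda_1\in(\lambda_e,\lambda)$ and a strictly positive $\Phi\in C_0\cap L^2$ such that $H\Phi=\lambda\Phi$ and $\Psi(t):=u(t)-e^{\lambda t}\Phi$ satisfies $\|\Psi(t)\|_\infty\le Ce^{\lambda_1t}$.*

*Proof.* We have
$$(z+1)(z-H)=(z+1-A)(z+1-v)-Av .$$
For $\operatorname{Re}z>\lambda_e$ the product on the right is invertible, and the operator $Av$ is Hilbert–Schmidt. By the analytic Fredholm theorem, the spectrum of $H$ in this half-plane consists of isolated eigenvalues of finite algebraic multiplicity. Since $H$ is bounded, (1) shows that the semigroup $e^{t(H-\lambda)}$ is quasi-compact. It is positive and irreducible, by (6) and $e^{tH}\ge e^{-Ct}e^{tA}$.

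The Perron–Frobenius theorem [EN, Section VI.3] states that such a semigroup, with spectral bound $0$, converges exponentially in norm to a projection $\langle\cdot,\phi^*\rangle\phi$ with $\phi,\phi^*>0$ a.e. Put $\Phi=\langle u_0,\phi^*\rangle\phi$. Then $\|\Psi(t)\|_2\le Ce^{\lambda_1t}$ for some $\lambda_1\in(\lambda_e,\lambda)$.

The operator $A$ maps $L^2$ boundedly into $C_0$. Hence $\Phi=A\Phi/(1+\lambda-v)$ is in $C_0$ and is positive everywhere. The uniform bound follows from
$$\Psi(t)=e^{(v-1)t}\Psi(0)+\int_0^te^{(v-1)(t-s)}A\Psi(s)\,ds.\qquad∎$$

**Lemma 6.** *Let $f\in\mathcal C_+$. For any $\lambda>0$ and any ball $B$, we have $G1_B\le C\,Gf$, and $\ln Gf$ is uniformly continuous. For $\lambda$ as in (1), we have $\Phi=G(v\Phi)$ and $c\,Gf\le\Phi\le C\,Gf$.*

*Proof.* The first bound follows from (6) and $GA^n\le(1+\lambda)^nG$. For $|h|\le1$ it gives
$$|Gf(x+h)-Gf(x)|\le C\|f(\cdot+h)-f\|_\infty\,Gf(x),$$
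which proves the uniform continuity.

The eigenvalue equation gives $\Phi=G(v\Phi)\le C\,Gf$. Choose $c>0$ so that $g=\Phi-c\,Gf\ge0$ on a ball containing the supports of $v$ and $f$. Outside this ball, $g=Ag/(1+\lambda)$. If $\inf g<0$, it follows that $\inf g\ge(1+\lambda)^{-1}\inf g$, which is impossible. ∎

*Proof of Theorem 1.* Let $P_s=e^{s(A-1)}$, so that $G=\int_0^\infty e^{-\lambda s}P_s\,ds$. Take a smooth $\chi\in\mathcal C_+$ equal to $1$ on the supports of $v$ and $u_0$. Every probability density satisfies $1-\operatorname{Re}\hat a(k)\ge c\min(1,|k|^2)$. Fourier inversion therefore gives $\|P_s\chi\|_\infty\le Cs^{-d/2}$.

Duhamel's formula and $\Phi=G(v\Phi)$ give
$$\Psi(t)=P_tu_0+\int_0^tP_s\bigl(v\Psi(t-s)\bigr)ds-\int_t^\infty e^{\lambda(t-s)}P_s(v\Phi)\,ds .$$
Hence, pointwise,
$$|\Psi(t)|\le Ct^{-d/2}+C\int_0^\infty e^{\lambda_1(t-s)}P_s\chi\,ds .$$
Split the integral at $s=t-T$, where $T=\frac d{2\lambda}\ln t$, so that $T\le t/2$ for large $t$. The first part is at most $e^{-(\lambda-\lambda_1)T}e^{\lambda t}G\chi$, and $G\chi\le C\Phi$ by Lemma 6. The second part is at most $Ct^{-d/2}e^{\lambda_1T}$. This proves the theorem with $\eta=\frac d2(1-\lambda_1/\lambda)$. ∎

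## 3. The tilted walks

In Sections 3–6, $M$ is finite near $0$. For $\nu\in\partial K$ put
$$q(y)=\frac{e^{\nu\cdot y}a(y)}{1+\lambda},\qquad U=\sum_{n\ge0}q^{*n},\qquad f_\nu(y)=e^{\nu\cdot y}f(y).$$
Then $q$ has mass at most one, and
$$e^{\nu\cdot x}Gf(x)=(1+\lambda)^{-1}\,U*f_\nu(x).\tag{7}$$
We have $\int e^{-\nu\cdot y}U(dy)=(1+\lambda)/\lambda$. The Markov property at the first entrance into a slab gives, for all $s\in\mathbb R$,
$$U\{s\le\nu\cdot y\le s+1\}\le U\{|\nu\cdot y|\le1\}\le e(1+\lambda)/\lambda.\tag{8}$$
This bound is uniform in $\nu$. In particular, $|Gf|\le Ce^{-\varphi}$ for $f\in C_c$.

Now let $\nu=\nu(\theta)$. If $q$ has mass one, let $Y$ have density $q$. Then $\mathbb Ee^{-\nu\cdot Y}=(1+\lambda)^{-1}$, so Jensen's inequality gives
$$\mathbb E[\nu\cdot Y]=\frac{\varphi(\theta)m(\theta)}{1+\lambda}\in[\ln(1+\lambda),\infty].$$

We use the renewal theorem [Fe, XI.9]: for a non-arithmetic law on $\mathbb R$ with mean $\mu\in(0,\infty]$, the renewal measure of $(r,r+h]$ tends to $h/\mu$. Applied to $\nu\cdot Y$, it gives, for $\psi\in C_c(\mathbb R)$,
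$$I(\rho,\theta):=\int\psi(\nu\cdot x-\rho)\,e^{\nu\cdot x}Gf(x)\,dx\longrightarrow\frac{\tilde f(\nu)}{\varphi(\theta)m(\theta)}\int\psi .\tag{9}$$
This also holds when $q$ has mass less than one, since then $U$ is finite and $m=\infty$. By (8), $I$ is uniformly bounded.

If $d=1$, the same argument shows that (7) tends to $\tilde f(\nu)/m$ along the ray. This proves Theorem 3 for $d=1$. **Until the end of Section 5 we assume $d\ge2$.**

At the maximiser $\nu$ of a Cramér direction we have $M(\nu)=1+\lambda$, $\nabla M(\nu)\ne0$ and $D^2M(\nu)>0$. So $\partial K$ is smooth and positively curved near $\nu$. Hence the Cramér directions form an open set of regular directions, on which $\nu$, $Q$ and $m$ are smooth and (5) holds.

For any $\theta$ satisfying (5), use the coordinates
$$y\mapsto(s,z)=\bigl(\nu\cdot y/\varphi(\theta),\ y-(y\cdot\theta)\theta\bigr)\in\mathbb R\times\theta^\perp .$$
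This map preserves volume and sends $r\theta$ to $(r,0)$. It and its inverse are bounded uniformly in $\theta$. Let $(X,Z)$ be the coordinates of $Y$, and put $\mu=\mathbb EX=m/(1+\lambda)$.

The next lemma shows that the curvature condition in (5) supplies the transverse moments.

**Lemma 7.** *If $\theta$ is regular and satisfies (5), then $\mathbb EZ=0$, and $\Sigma:=\operatorname{Cov}Z$ satisfies $0<\Sigma\le\mu Q^{-1}$. In a Cramér direction, $\Sigma=\mu Q^{-1}$.*

*Proof.* Fix $\zeta\in\theta^\perp$ and take $\nu_\varepsilon\in\partial\varphi(\theta+\varepsilon\zeta)$. By (3),
$$T_\varepsilon:=(\nu_\varepsilon-\nu)\cdot Y=\xi_\varepsilon\cdot Z-\delta_\varepsilon X,$$
where
$$\delta_\varepsilon=(\nu-\nu_\varepsilon)\cdot\theta=\tfrac{\varepsilon^2}2Q\zeta\cdot\zeta+o(\varepsilon^2),\qquad \xi_\varepsilon=\nu_\varepsilon-\nu+\frac{\delta_\varepsilon\nu}{\varphi(\theta)}=\varepsilon Q\zeta+o(\varepsilon).$$
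Since $\nu_\varepsilon\in K$, we have $\mathbb Ee^{T_\varepsilon}\le1$. So $(\xi_\varepsilon\cdot Z)^+\le e^{T_\varepsilon}+\delta_\varepsilon|X|$ is integrable. Let $Q\zeta$ run over a basis of $\theta^\perp$ and its negatives, and fix a small $\varepsilon$. This gives $\mathbb E|Z|<\infty$. Therefore
$$0\le\mathbb E\bigl(e^{T_\varepsilon}-1-T_\varepsilon\bigr)\le\delta_\varepsilon\mu-\xi_\varepsilon\cdot\mathbb EZ .$$
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$ gives $Q\zeta\cdot\mathbb EZ\le0$ for all $\zeta$, so $\mathbb EZ=0$. Dividing by $\varepsilon^2$ and using Fatou's lemma gives $\mathbb E(Q\zeta\cdot Z)^2\le\mu\,Q\zeta\cdot\zeta$, that is, $\Sigma\le\mu Q^{-1}$. Also $\Sigma>0$, because $Y$ has a density.

In a Cramér direction, $\mathbb Ee^{T_\varepsilon}=1$ for small $\varepsilon$, and dominated convergence gives equality. ∎

## 4. A local renewal theorem for long paths

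The variance of $X$ may be infinite, so the usual local limit theorem does not apply. We instead extract a smooth component from the walk, following the Bernoulli-part method of Mineka and McDonald.

**Lemma 8.** *Let $\Theta$ be either a single regular direction satisfying (5) or a compact set of Cramér directions. Let $f\in\mathcal C_+$ and $n_0=\lfloor r/(2\mu)\rfloor$. Then, uniformly on $\Theta$ as $r\to\infty$,*
$$r^p\sum_{n\ge n_0}q^{*n}*f_\nu(r\theta)\longrightarrow\frac{\tilde f(\nu)}{\mu\,(2\pi)^p\sqrt{\det(\Sigma/\mu)}} .$$

*Proof.* We work in the coordinates $(s,z)$. All estimates are uniform on $\Theta$, because in the second case the laws $q$ have a uniformly bounded exponential moment. Put
$$V=U*f_\nu,\qquad h_r(s,z)=r^p\,(q^{*n_0}*V)(r+\sqrt r\,s,\sqrt r\,z).$$
We must find the limit of $h_r(0,0)$. By (8),
$$\sup V\le C,\qquad\sup_s\int V(s,z)\,dz\le C.\tag{10}$$

*Step 1: equicontinuity.* We have $q*q\ge\varepsilon w$, where $\varepsilon>0$ and $w$ is the uniform density on a small centred cube. Expand the convolution powers of $q*q=\varepsilon w+(q*q-\varepsilon w)$, and use the exponential bound for the lower tail of a binomial law. With $j=\lfloor\varepsilon n_0/4\rfloor$ this gives
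$$q^{*n_0}=w^{*j}*\pi_1+\pi_2,$$
where $\pi_1$ and $\pi_2$ are positive measures of mass at most $1$ and $Ce^{-cr}$ respectively.

The density $w^{*j}$ is a product of $d$ copies of an even unimodal density $w_j$. Fourier inversion gives $\|w_j\|_\infty\le Cj^{-1/2}$ and $\|w_j'\|_\infty\le Cj^{-1}$. Unimodality gives $\|w_j'\|_1=2w_j(0)$. Hence
$$\int\sup_z|\nabla w^{*j}(s,z)|\,ds\le Cj^{-d/2}.$$
By (10), $|\nabla(w^{*j}*\pi_1*V)|\le Cr^{-d/2}$ and $\pi_2*V\le Ce^{-cr}$. Thus
$$|h_r(s,z)-h_r(0,0)|\le C(|s|+|z|)+o(1).\tag{11}$$

*Step 2: local averages.* Let $(X_n,Z_n)$ be the walk with step density $q$ and initial density $f_\nu/\tilde f(\nu)$. Fix $\delta>0$ and a continuous probability density $\chi$ supported in $\{|z|\le\delta\}$. Put $\mathcal N=\{n:r\le X_n\le r+\delta\sqrt r\}$. A change of variables gives
$$\frac1\delta\int_0^\delta\!\!\int h_r(s,z)\chi(z)\,dz\,ds=\frac{\tilde f(\nu)}{\delta\sqrt r}\,\mathbb E\sum_{n\in\mathcal N,\ n\ge n_0}\chi(Z_n/\sqrt r).\tag{12}$$
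We use four facts.

1. By the strong law, $\max_{n\in\mathcal N}|n/r-1/\mu|\to0$ in probability. In particular, $\mathcal N\subset[n_0,\infty)$ with probability tending to one.
2. By (8), the overshoot at the first passage of $X_n$ above $r$ exceeds $L$ with probability at most $C\sum_{k\ge0}\mathbb P(X>L+k)$. So the overshoots are tight. The strong law, applied after this passage time, gives $|\mathcal N|/\sqrt r\to\delta/\mu$ in probability.
3. By (8) and the Markov property, $\mathbb E|\mathcal N|^2\le Cr$. So $|\mathcal N|/\sqrt r$ is uniformly integrable.
4. By fact 1, Lemma 7 and Kolmogorov's maximal inequality, $\max_{n\in\mathcal N}|Z_n-Z_{\lfloor r/\mu\rfloor}|/\sqrt r\to0$ in probability.

By the central limit theorem, $Z_{\lfloor r/\mu\rfloor}/\sqrt r$ converges in law to a centred Gaussian vector $\mathcal Z$ with covariance $\Sigma/\mu$. So (12) tends to $\tilde f(\nu)\mu^{-1}\mathbb E\chi(\mathcal Z)$. Now use (11) and let $\delta\to0$. ∎

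## 5. Proof of Theorem 3

By linearity we may assume $f\in\mathcal C_+$. Write $F=F_f$.

**Part (b).** If (5) fails, then $\ell=0$ and there is nothing to prove. Otherwise discard the terms $n<n_0$ in (7) and apply Lemma 8. The bound follows from $(1+\lambda)\mu=m$ and the inequality $\det(\Sigma/\mu)^{-1}\ge\det Q$ of Lemma 7.

**Part (c) for Cramér directions.** Here that inequality is an equality. Since $n_0\mu\le r/2$, Chernoff's bound shows that the discarded terms are uniformly at most
$$C\sum_{n<n_0}\mathbb P(X_n\ge r-C)\le Ce^{-cr}.$$

**An averaged identity.** Fix $\psi\in C_c(\mathbb R)$ with $\psi\ge0$ and $\psi=1$ on $[-1,1]$. For regular $\theta'$ put
$$D=D(\theta,\theta')=\varphi(\theta)-\nu(\theta')\cdot\theta\ge0 .$$
Let $E\subset S$ be measurable. Integrate $I(\rho,\theta')$ over $\theta'\in E$, and write $x=r\theta$ with $r=(\rho+s)/\varphi(\theta)$. Tonelli's theorem gives
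$$\int_EI(\rho,\theta')\,d\theta'=\int_S\int_{-\rho}^\infty F(\rho+s,\theta)\,k^E_\rho(s,\theta)\,ds\,d\theta,\tag{13}$$
where
$$k_\rho^E(s,\theta)=\frac{r^p}{\varphi(\theta)}\int_E\psi(s-rD)\,e^{-rD}\,d\theta' .$$

Let $\theta$ be regular and a Lebesgue density point of $E$. Parametrise $\theta'$ as the direction of $\theta+\zeta/\sqrt r$, with $\zeta\in\theta^\perp$. On bounded sets of $\zeta$ we have $r^pd\theta'=(1+o(1))d\zeta$, and (3) gives $rD\to\frac12Q\zeta\cdot\zeta$. Hence
$$\liminf_{\rho\to\infty}k^E_\rho(s,\theta)\ge k(s,\theta):=\frac1{\varphi(\theta)}\int_{\theta^\perp}\psi\bigl(s-\tfrac12Q\zeta\cdot\zeta\bigr)e^{-Q\zeta\cdot\zeta/2}\,d\zeta.\tag{14}$$
For $s\in[0,1]$ we have $k>0$, and $k=\infty$ if $\det Q=0$.

**Part (a).** First take $E=S$. The left side of (13) is bounded. So (14) forces $F(\rho+s,\theta)\to0=\ell(\theta)$ in measure on $[0,1]\times\{\det Q=0\}$.

Next take $E=\{\det Q>0\}$. On $E$,
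$$\ell(\theta)\int_{\mathbb R}k(s,\theta)\,ds=\ell(\theta)\,\frac{(2\pi)^p}{\varphi(\theta)\sqrt{\det Q}}\int\psi=\frac{\tilde f(\nu)}{\varphi(\theta)m(\theta)}\int\psi .$$
This is exactly the limit in (9). By (13) and bounded convergence,
$$\limsup_{\rho\to\infty}\int_E\!\int F\,k^E_\rho\,ds\,d\theta\le\int_E\!\int\ell\,k\,ds\,d\theta<\infty .$$
On the other hand, part (b), (14) and Fatou's lemma give
$$\liminf_{\rho\to\infty}\int_E\!\int\min(F,\ell)\,k^E_\rho\,ds\,d\theta\ge\int_E\!\int\ell\,k\,ds\,d\theta .$$
Subtracting, as in Scheffé's lemma, we obtain $\int_E\int(F-\ell)^+k_\rho^E\to0$. By (14), $(F-\ell)^+\to0$ in measure on $[0,1]\times E$. By part (b), $(F-\ell)^-\to0$ almost everywhere. Thus $F(\rho+s,\theta)\to\ell(\theta)$ in measure on $[0,1]\times S$.

By Lemma 6, $\ln F(\rho,\theta)$ is uniformly continuous in $\rho\ge1$, uniformly in $\theta$. Suppose $|F(\rho+s,\theta)-\ell(\theta)|>\varepsilon$ for one $s\in[0,1]$. Then the same holds with $\varepsilon/2$ on a subinterval whose length depends only on $\varepsilon$ and an upper bound for $\ell(\theta)$. So the supremum over $s\in[0,1]$ tends to zero in measure on $S$. Shifting $\rho$ covers $|s|\le L$.

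**Part (d).** Let $S_N$ be the closed set of $\theta$ such that $D(\theta,\theta')\le N|\theta-\theta'|^2$ for all regular $\theta'$. By (3), every regular direction lies in some $S_N$. Restricting the integral defining $k_\rho^S$ to $|\theta-\theta'|^2\le1/(Nr)$ gives
$$k^S_\rho(s,\theta)\ge c_N>0\qquad(\theta\in S_N,\ 0\le s\le1,\ \rho\ge1).$$
By (13), $\int_{S_N}\int_0^1F(\rho+s,\theta)\,ds\,d\theta\le C_N$. The uniform continuity of $\ln F$ allows us to replace the inner integral by a supremum.

**Part (c) for radial kernels.** Now $K$ is a ball of some radius $\kappa$, and $\nu=\kappa\theta$, $Q=\kappa\,\mathrm{Id}$. If $f$ is radial, then $F$ and $\ell$ do not depend on $\theta$, so part (a) gives uniform convergence.

The result passes to translates of radial functions, because $|r\theta-y|=r-\theta\cdot y+o(1)$ uniformly in $\theta$. Every $f\in C_c$ is a uniform limit of linear combinations $g$ of such translates, all supported in one ball: mollify radially and take Riemann sums. By Lemma 6 and the radial case, $|F_f-F_g|\le C\|f-g\|_\infty$. This proves the claim for every $f$. ∎

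## 6. Proof of Theorem 2

Put $f=v\Phi$ and fix $g\in\mathcal C_+$. By Lemma 6, $c\,Gg\le\Phi=Gf\le C\,Gg$.

In the interior of $K$, convexity gives $M<1+\lambda$, so $\widetilde{Gf}=\tilde f/(1+\lambda-M)$, and likewise for $g$. Hence $\tilde f\ge c\tilde g>0$ there, and by continuity on all of $K$. So $b(\theta)$ is finite exactly when $\Lambda(\theta)>0$, which is (5).

**Part (a).** Put $\rho_t=\lambda t-p\ln t$ and
$$W_t(s,\theta):=e^{\lambda t}\Phi\Bigl(\frac{(\rho_t+s)\theta}{\varphi(\theta)}\Bigr)=e^{-s}\Bigl(\frac{t\varphi(\theta)}{\rho_t+s}\Bigr)^pF_f(\rho_t+s,\theta).$$
Let $s_\pm=\varphi(\theta)R_\pm-\rho_t$. By Theorem 1, $W_t(s_\pm,\theta)\to1$ uniformly in $\theta$. For $L>0$ we have three estimates.

1. By Theorem 3(a), $\sup_{|s|\le L}|W_t(s,\theta)-e^{b(\theta)-s}|\to0$ in measure.
2. Summing Theorem 3(d) over unit intervals gives $\int_{S_N}\sup_{s\ge L}W_t(s,\theta)\,d\theta\le C_Ne^{-L}$ for large $t$.
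3. If $b(\theta)$ is finite, Theorem 3(b) for $g$ gives $\Phi(r\theta)\ge c_\theta(1+r)^{-p}e^{-r\varphi(\theta)}$ for all $r\ge0$. Hence $W_t(s,\theta)\ge c_\theta'e^L$ for $-\rho_t\le s\le-L$, with $c'_\theta>0$ independent of $t$ and $L$.

Given $\varepsilon>0$, choose $N$ large, then $L$ large, and then take $t$ large. The following holds outside a set of directions of measure at most $\varepsilon$. Estimate 2 gives $s_\pm<L$. Where $b=-\infty$, estimate 1 then gives $s_\pm<-L$. Where $b$ is finite, estimate 3 gives $s_\pm>-L$, and estimate 1 gives $|s_\pm-b|<\varepsilon$. This proves (4).

**Parts (b) and (c).** By Theorem 3(c), estimate 1 is uniform in these cases. The function $F_f$ is uniformly bounded, so $\sup_{s\ge L}W_t\le Ce^{-L}$ uniformly. The constant in estimate 3 is also uniform. The same argument therefore applies with no exceptional set.

**Part (d).** Since $u_0\le C\Phi$, positivity gives $u\le Ce^{\lambda t}\Phi\le Ce^{\lambda t-\varphi}$. This is the upper bound.

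For the lower bound, take $L$ large and let $m_L=\int_{|y|\le L}a$. Let $G_L$, $K_L$ and $\varphi_L$ correspond to the kernel $a1_{|y|\le L}/m_L$ and the parameter $(1+\lambda)/m_L-1$. Comparing the series gives $Gg\ge G_Lg$. The compact sets
$$K_L=\Bigl\{\nu:\int_{|y|\le L}e^{\nu\cdot y}a(y)\,dy\le1+\lambda\Bigr\}$$
decrease to $K$, so $\varphi_L\to\varphi$ uniformly on $S$. Every direction is a Cramér direction for the truncated kernel. Theorem 3(c) therefore gives $\Phi\ge c_\varepsilon e^{-(1+\varepsilon)\varphi}$ for every $\varepsilon>0$. Theorem 1 completes the proof. ∎

## 7. Proof of Theorem 4

We use a standard one-big-jump estimate and include its proof.

**Lemma 9.** *Let $q\ge0$ be bounded, with $\varrho=\int q<1$. Suppose $|y|^\sigma q(y)-q_0(y/|y|)\to0$ at infinity, where $\sigma>0$ and $q_0$ is continuous. Then, as $|x|\to\infty$,*
$$|x|^\sigma\sum_{n\ge1}q^{*n}(x)-(1-\varrho)^{-2}q_0(x/|x|)\to0 .$$

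*Proof.* By induction, $|x|^\sigma q^{*n}(x)-n\varrho^{n-1}q_0(x/|x|)\to0$ for each $n$. Indeed, in the convolution integral, dominated convergence applies on $|y|\le|x|/2$ and on $|x-y|\le|x|/2$, and the rest is $o(|x|^{-\sigma})$.

Among $n$ steps with sum $x$, one has length at least $|x|/n$. So $q^{*n}(x)\le Cn^{\sigma+1}\varrho^{n-1}|x|^{-\sigma}$, and we may sum over $n$. ∎

**Part (a).** Lemma 9 with $q=a/(1+\lambda)$ gives
$$\Phi(x)=G(v\Phi)(x)\sim\lambda^{-2}a(x)\int v\Phi=\lambda^{-1}\|\Phi\|_1\,a(x).$$
Now apply Theorem 1.

**Part (b).** Let $d\ge2$, let $g\ge0$ be radial, and put $J_g(r)=r^pe^{\kappa r}g(re_1)$. Substituting $r+s=\sqrt{r^2+|z|^2}$ gives
$$e^{\kappa r}\int_{\mathbb R^{d-1}}g(r,z)\,dz=|S^{d-2}|\int_0^\infty J_g(r+s)\,e^{-\kappa s}s^{p-1}\Bigl(\frac{2r+s}{r+s}\Bigr)^{p-1}ds.\tag{15}$$
Take $g=a$, and put $\alpha=\beta-\frac{d+1}2$. We obtain
$$\bar q(s):=\frac{e^{\kappa s}}{1+\lambda}\int a(s,z)\,dz\sim c\,s^{-1-\alpha}\qquad(s\to+\infty).$$
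This is also true for $d=1$, and $\bar q$ decays exponentially at $-\infty$.

Thus $\lambda_c<\infty$ exactly when $\alpha>0$. If $\lambda<\lambda_c$, the radius of $K$ is less than $\kappa$, so all directions are Cramér directions. Otherwise the radius is $\kappa$. The first row of the table is the case $\lambda=\lambda_c$, $\alpha>1$, and follows from Theorem 2(c).

For the second, third and fourth rows put $\omega(r)=1/\ln r$, $\omega(r)=r^{\alpha-1}$ and $\omega(r)=r^{-1-\alpha}$ respectively.

*Step 1: the one-dimensional problem.* Let $\bar U=\sum_{n\ge0}\bar q^{*n}$. We claim that for some $c_1>0$ and all nonzero nonnegative $\psi\in C_c(\mathbb R)$,
$$\bar U*\psi(r)\sim c_1\omega(r)\int\psi.\tag{16}$$
For $\lambda>\lambda_c$ this follows from Lemma 9 in dimension one.

For $\lambda=\lambda_c$, $\bar q$ is a probability density. Let $U_-$ be the expected occupation measure of its walk before the first entry into $(0,\infty)$. It is finite, because $\int e^{-\kappa s}\bar U(ds)<\infty$. The first ascending ladder height has density $(U_-*\bar q)1_{(0,\infty)}$, which is asymptotic to a positive multiple of $s^{-1-\alpha}$.

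The strong renewal theorem states that, for a probability density on $(0,\infty)$ with this asymptotic behaviour and $0<\alpha\le1$, the renewal measure $U_+$ satisfies $U_+((r,r+h])\sim c\,h\,\omega(r)$ for every $h>0$. See [Er] for $\frac12<\alpha\le1$ and [VT, CD] for $\alpha\le\frac12$. Splitting each path at its last ladder epoch gives $\bar U=U_+*U_-$. Dominated convergence now proves (16).

*Step 2: return to dimension $d$.* For radial $f\in\mathcal C_+$, (7) and (16) give
$$e^{\kappa r}\int Gf(r,z)\,dz\sim c_2\,\tilde f(\kappa e_1)\,\omega(r).$$
Let $d\ge2$ and $J=J_{Gf}$. Since $\ln J$ is uniformly continuous on $[1,\infty)$, (15) gives $J\le C\omega$ for large $r$. So the functions $J(r+\cdot)/\omega(r)$ are locally equicontinuous, and every limit $J_\infty$ along a sequence $r\to\infty$ is bounded on $\mathbb R$. By (15) and dominated convergence,
$$|S^{d-2}|\,2^{p-1}\int_0^\infty J_\infty(\tau+s)\,e^{-\kappa s}s^{p-1}\,ds=c_2\,\tilde f(\kappa e_1)\qquad(\tau\in\mathbb R).$$
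The Fourier transform of $e^{-\kappa s}s^{p-1}1_{s>0}$ is $\Gamma(p)(\kappa+ik)^{-p}$, which never vanishes. By Wiener's theorem, the only bounded solution of this equation is the constant one. Hence
$$Gf(r\theta)\sim c_3\,\tilde f(\kappa\theta)\,r^{-p}\omega(r)e^{-\kappa r},$$
with $c_3>0$ independent of $f$. For $d=1$ this is (16) itself.

The approximation argument at the end of Section 5 extends this relation, uniformly in $\theta$, to $f=v\Phi$. Theorem 1 then gives the stated expansion with $\Delta(t)=p\ln t-\ln\omega(t)$. ∎

## 8. Sharpness

**Every regime occurs.** Let $a$ be even. Take $v=h\chi$, where $\chi\in\mathcal C_+$, $\chi\le1$, and $\chi=1$ on a large ball $B$. Testing $H$ on $1_B$ gives $\lambda>h-1$. Also $\lambda$ is continuous in $h$ and vanishes at $h=0$. So every $\lambda>0$ occurs with (1) satisfied.

**Exceptional directions occur.** Let $d\ge2$, and take a kernel from Theorem 4(b) with $\beta>\frac{d+1}2$. Add the constant $j^{-2}e^{-\kappa2^j}$ on the unit balls centred at $\pm2^je_1$, for $j\ge1$, and normalise. Then $M$ is bounded on $\{|\nu|\le\kappa\}$ and infinite outside it. So $b\equiv-\infty$ for large $\lambda$.

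However, Lemma 6 gives $\Phi(2^je_1)\ge cj^{-2}e^{-\kappa2^j}$. By Theorem 1, $R_+(t_j,e_1)\ge2^j$ at the times $t_j$ given by $\lambda t_j=\kappa2^j+2\ln j+C$. Along these times the left side of (4) for $R_+$ tends to $+\infty$ in the direction $e_1$.

So Theorem 2(a) cannot be strengthened to convergence in every direction. I do not know whether it always holds almost everywhere.
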